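\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\sea}{\mathfrak{C}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\prf}{\noindent\textbf{Proof: }}
\newcommand{\done}{\hfill\dag\medskip}

\title{Tameness with and without Large Cardinal Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that an AEC categorical in a high enough cardinal is tame and has amalgamation on a tail. This removes the strongly compact cardinal from Boney's tameness theorem for categorical classes and proves the eventual forms of conjectures of Grossberg and of Grossberg and VanDieren. The proof applies the recent eventual categoricity theorem of OpenAI to an auxiliary class of spans. We also show that two natural strengthenings fail. Full tameness and type shortness require $LS(K)^+$-strong compactness even for one class categorical in all cardinals above $LS(K)$. Under CH, the tameness cardinal need not be below the Hanf number.
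\end{abstract}

\maketitle

\section{Introduction}

Abstract Elementary Classes (AECs) are Shelah's setting for model theory without compactness. Much of their theory assumes two properties that come for free in first-order logic. One is amalgamation. The other is tameness, isolated by Grossberg and VanDieren \cite{gv}, which says that distinct Galois types differ over a small submodel. Boney showed that large cardinals supply both.

\begin{theorem}[\cite{boney}.4.5 and 7.3]\label{boneythm}
If $\kappa$ is strongly compact and $LS(K)<\kappa$, then $K$ is fully $<\kappa$-tame and fully $<\kappa$-type short. If $K$ is also categorical in a cardinal of cofinality at least $\kappa$, then $K_{\geq\kappa}$ has amalgamation.
\end{theorem}

He compared this with the following conjecture, which asks categoricity to do the work of the large cardinal. Recall that $Hanf(\lambda)\leq\beth_{(2^\lambda)^+}$.

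\begin{conj}[Grossberg--VanDieren, as in \cite{boney}.1.4]\label{gvconj}
An AEC $K$ that is categorical in a cardinal large enough in terms of $LS(K)$ is $\chi$-tame for some $\chi<Hanf(LS(K))$.
\end{conj}

Grossberg \cite{grossberg}.2.3 likewise conjectured that high enough categoricity implies eventual amalgamation. Earlier results on these conjectures need extra hypotheses or reach only some models. Assuming amalgamation, Shelah \cite{sh394} derived tameness over saturated models, and Vasey \cite{vasey} proved Conjecture \ref{gvconj} from amalgamation together with the weak GCH. Kolman and Shelah \cite{kosh} and Shelah \cite{sh472} obtained amalgamation and tameness below the categoricity cardinal from a measurable. Boney and Unger \cite{bu} showed that tameness of \emph{all} AECs is a large cardinal axiom and left open whether categoricity gives tameness in ZFC.

The original application of Theorem \ref{boneythm} was to Shelah's Eventual Categoricity Conjecture. Shelah and Vasey \cite{shva} proved that conjecture from class many strongly compact cardinals, and a recent preprint of OpenAI \cite{oai} proves it in ZFC (Fact \ref{ecc}). Joint embedding and no maximal models on a tail follow at once, as noted there. Under the weak GCH, so do amalgamation and tameness, by \cite{shbook}.I.3.8 and \cite{sh394}. Our main theorem obtains them with no set-theoretic hypothesis.

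\begin{theorem}\label{main}
For every infinite $\lambda$ there is $\chi$ with the following property. If $K$ is an AEC with $LS(K)\leq\lambda$ that is categorical in some cardinal $\geq\chi$, then $K_{\geq\chi}$ has amalgamation and $K$ is $\chi$-tame. Moreover, for each $\theta$, $K$ is $\chi_\theta$-tame for types of length $\theta$, where $\chi_\theta$ depends only on $\lambda$ and $\theta$.
\end{theorem}

The new idea is to apply eventual categoricity to a second class, whose models are spans $N_1\succ M\prec N_2$ with each $N_\ell$ of dimension one over $M$. We show that this class is categorical in unboundedly many cardinals. It is then categorical on a tail, and this forces amalgamation on a tail.

Theorem \ref{main} falls short of Theorem \ref{boneythm} in that it needs categoricity, its bound grows with the length of the types, and it omits type shortness. None of this can be avoided. Following \cite{bm}, call $\kappa$ \emph{$\lambda^+$-strongly compact} if every $P_\kappa X$ carries a fine $\lambda^+$-complete ultrafilter.

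\begin{theorem}\label{sharp}
For each infinite $\lambda$ there is an AEC $C_\lambda$ with $LS(C_\lambda)=\lambda$, which has amalgamation and is categorical in every cardinal above $\lambda$, such that the following are equivalent for all $\kappa>\lambda$.
\begin{enumerate}
\item $\kappa$ is $\lambda^+$-strongly compact.
\item Every AEC with $LS(K)\leq\lambda$ is fully $<\kappa$-tame and fully $<\kappa$-type short.
\item Every AEC with $LS(K)\leq\lambda$ and amalgamation is $<\kappa$-tame.
\item $C_\lambda$ is fully $<\kappa$-tame.
\item $C_\lambda$ is fully $<\kappa$-type short.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) is Boney's argument; see also \cite{btr}. When $\lambda^{\aleph_0}=\lambda$, the implication from (3) to (1) is due to Boney and Unger \cite{bu}, building on Shelah \cite{sh932}. What is new is (4), (5), and the removal of the cardinal arithmetic.

Theorem \ref{main} also falls short of Conjecture \ref{gvconj}, since it does not place $\chi$ below the Hanf number. That bound is not provable.

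\begin{theorem}\label{ch}
There is an AEC $K$ with $LS(K)=\aleph_0$ that is categorical in every cardinal $\geq\beth_{(2^{\aleph_1})^+}$ and is not $\beth_{\omega_2}$-tame. In particular, CH refutes Conjecture \ref{gvconj}.
\end{theorem}

This example adapts the one that OpenAI \cite{oaich} used to show that, under CH, categoricity need not transfer down to the Hanf number. Theorem \ref{main} depends on the statement of the main theorem of the preprint \cite{oai}. Theorems \ref{sharp} and \ref{ch} use no result of either preprint.

Section 2 fixes notation and the quoted facts. Section 3 develops a notion of type that behaves well without amalgamation. Each of the next three sections treats one hypothesis: categoricity in Section 4, $\lambda^+$-strong compactness in Section 5, and CH in Section 6. Section 7 completes the proof of Theorem \ref{main}, and Section 8 lists what remains open.

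\section{Preliminaries}

We follow \cite{baldwin} and \cite{boney}. Categoricity in $\mu$ includes the existence of a model of size $\mu$. When convenient, we replace functions by their graphs. Galois types $tp(\bar a/M,N)$ may have any length. Without amalgamation, their equality is the transitive closure of being identified in an amalgam over $M$.

\begin{defin} Let $LS(K)<\kappa$.
\begin{enumerate}
\item $K$ is \emph{$<\kappa$-tame for types of length $\theta$} if any two distinct types of length $\theta$ over a model $M$ have distinct restrictions to some $M_0\prec M$ of size $<\kappa$. The default length is $1$, and \emph{fully} means for all lengths. We write \emph{$\chi$-tame} for $<\chi^+$-tame.
\item $K$ is \emph{fully $<\kappa$-type short} if any two distinct types over a model with the same index set differ on some set of fewer than $\kappa$ indices.
\end{enumerate}
\end{defin}

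\begin{fact}[\cite{oai}]\label{ecc}
For every infinite $\lambda$ there is $\mu$ such that any AEC with $LS(K)\leq\lambda$ that is categorical in some cardinal $\geq\mu$ is categorical in every cardinal $\geq\mu$.
\end{fact}

\begin{fact}[Ehrenfeucht--Mostowski models, \cite{baldwin}, Chapter 8]\label{em}
Suppose $K$ has arbitrarily large models, all of size at least $\lambda=LS(K)$. There is a set of at most $\lambda$ terms and, for each nonempty linear order $I$, a model $E(I)\in K$ of size $|I|+\lambda$. Its elements are the values $\tau(\bar s)$ of terms at nonempty finite increasing sequences from $I$. Every order embedding $f:I\to J$ induces a $K$-embedding $\tau(\bar s)\mapsto\tau(f\bar s)$ of $E(I)$ into $E(J)$.
\end{fact}

We regard $E(I)\prec E(J)$ when $I\subseteq J$. A \emph{$\theta$-tuple} is a tuple with at most $\theta$ entries, where always $\theta\geq\lambda$. Given a representation of each entry of a tuple in $E(I)$, its \emph{support} is the set of indices used. Its \emph{pattern} consists of the terms and the order relations among these indices. Its \emph{pattern over $S\subseteq I$} also records the position of each index relative to the points of $S$. For a fixed index set, there are at most $2^\theta$ patterns of $\theta$-tuples.

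The following standard observation stands in for amalgamation.

\begin{lemma}\label{pairs}
Let $K$ be categorical in $\mu\geq LS(K)$ and in $\mu^+$. Let $\seq{P_i:i<\mu^+}$ be a continuous chain in $K_\mu$ whose union $P$ has size $\mu^+$. If $M\prec N$ are in $K_\mu$, then for club many $i$ some $K$-embedding $N\to P$ maps $M$ onto $P_i$.
\end{lemma}

\prf The model of size $\mu$ is not maximal. So there is a strictly increasing continuous chain $\seq{Q_i:i<\mu^+}$ in $K_\mu$ such that, for each $i$, some embedding $N\to Q_{i+1}$ maps $M$ onto $Q_i$. Its union is isomorphic to $P$, and an isomorphism maps $Q_i$ onto $P_i$ for club many $i$.\done

\section{Eventual types}\label{typesec}

In this section and the next, $K$ has no models of size below $\lambda=LS(K)$ and is categorical in every cardinal $\geq\lambda$. Thus each model is isomorphic to $E(I)$ for every $I$ of its cardinality. By Lemma \ref{pairs}, any pair $M\prec N$ of size $\mu$ embeds in $E(\mu^+)$ with $M$ going onto $E(\alpha)$, for club many $\alpha<\mu^+$.

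The tools in these two sections go back to \cite{sh394} and \cite{shbook}.IV. They have close counterparts in \cite{oai}, which uses stabilized comparisons of tuples, bounds on the parameters needed to distinguish them, isolation, and minimal types. Categoricity on a tail allows short proofs, which we give in full.

Consider pairs $(M,\bar a)$ with $M\in K_{\geq\mu}$ and $\bar a\in M$. Let $\sim_\mu$ be the least equivalence relation on them such that $(M,\bar a)\sim_\mu(N,f(\bar a))$ for all $K$-embeddings $f:M\to N$. Each pair is isomorphic to some $(E(I),\bar a)$. Since linear orders amalgamate, its class depends only on the pattern of $\bar a$. So, on $\theta$-tuples, $\sim_\mu$ amounts to an equivalence relation on a fixed set of patterns. This relation becomes finer as $\mu$ grows, so it is constant from some cardinal $s_0(\theta)>\theta$ on. We take $s_0$ nondecreasing and put $s(\theta)=s_0((2^\theta)^+)$. For $\theta<\lambda$ these are read as their values at $\lambda$.

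\begin{defin}
If $\bar a\in M$ is a $\theta$-tuple and $\|M\|\geq s_0(\theta)$, the \emph{eventual type} of $\bar a$ in $M$ is the $\sim_{s_0(\theta)}$-class of $(M,\bar a)$. Let $\sea$ be the union of the $E(\alpha)$ over all ordinals $\alpha$. For tuples in $\sea$, write $\bar a\equiv\bar b$ if they have the same eventual type in large enough $E(\alpha)$. Write $\bar a\equiv_X\bar b$ if $\bar aX\equiv\bar bX$ for an enumeration of the set $X$.
\end{defin}

Tuples with the same pattern have the same eventual type, and $\equiv$ passes to subtuples. If $\bar a\equiv\bar b$, then $\bar a\mapsto\bar b$ is a partial isomorphism. If moreover $\bar a$ enumerates a $K$-submodel, then so does $\bar b$, by coherence.

Embeddings between models of size at least $s_0(\theta)$ preserve the eventual types of $\theta$-tuples. Every model embeds in $\sea$, so any notion that depends only on the eventual type of a $\theta$-tuple makes sense in every model of that size. We do not claim that an embedding preserves the eventual type of its whole domain.

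\begin{lemma}[Saturation]\label{sat}
Let $\bar a\bar c$ be a $\theta$-tuple, let $M\prec\sea$ have size at least $s_0(\theta)$, and let $\bar b\in M$ satisfy $\bar a\equiv\bar b$. Then $\bar a\bar c\equiv\bar b\bar d$ for some $\bar d\in M$.
\end{lemma}

\prf For $\|N\|\geq s_0(\theta)$, call $(N,\bar x)$ \emph{rich} if $\bar x\bar y$ has the eventual type of $\bar a\bar c$ for some $\bar y\in N$. It suffices to show that richness is constant on $\sim_{s_0(\theta)}$-classes. It clearly passes to extensions. Conversely, let $\bar x\in N_0\prec N$, and let $\bar y\in N$ be a witness. Shrinking $N$, assume $\|N\|=\|N_0\|$. By Lemma \ref{pairs}, we may assume that $N_0=E(\alpha)$ and $N\prec\sea$, with $\cf\alpha=\theta^+$. Represent $\bar x$ with indices below $\alpha$. The part of the support of $\bar x\bar y$ below $\alpha$ is bounded in $\alpha$, and the rest has order type less than $\theta^+$. So the rest can be moved below $\alpha$ without changing the pattern. This gives a witness in $N_0$.\done

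In particular, $\bar a\equiv\bar b$ can always be extended to $\bar a\bar c\equiv\bar b\bar d$ in $\sea$. We use this without comment. Let $\acl(X)$ consist of those $a\in\sea$ whose eventual type over $X$ has only set many realizations. This operation is monotone and invariant under $\equiv$.

\begin{lemma}\label{acl}
Let $X\subseteq M\prec\sea$ with $\|M\|\geq s(|X|)$. Then $\acl(X)\subseteq M$. If $a\notin\acl(X)$, then $M$ contains $\|M\|$ realizations of the eventual type of $a$ over $X$.
\end{lemma}

\prf Let $\theta=|X|+\lambda$ and let $Z$ be the class of realizations of the eventual type of $a$ over $X$. If $|Z|\leq2^\theta$, then $Z\subseteq M$. Otherwise, realizing in $M$ the type of a point of $Z\setminus M$ over $X\cup(Z\cap M)$ would be contradictory.

Suppose $Z$ has more than $2^\theta$ elements. We show that $|Z\cap M|=\|M\|$. As $M$ is arbitrary, this makes $Z$ a proper class and finishes the proof. By saturation, $|Z\cap M|>2^\theta$. Identify $M$ with $E(I)$, where every open interval of $I$ has size $\|M\|$, and let $S$ be a support of $X$ of size at most $\theta$. There are at most $2^\theta$ patterns of elements over $S$. So two distinct members $\tau(\bar s),\tau(\bar s')$ of $Z$ have the same pattern over $S$.

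We can pass from $\bar s$ to $\bar s'$, by way of their coordinatewise maximum, changing one coordinate at a time and keeping the pattern over $S$. At some step the value changes: $\tau(\bar u,r,\bar v)\neq\tau(\bar u,r',\bar v)$, where $r<r'$ and $[r,r']$ misses $S$. The elements $\tau(\bar u,r'',\bar v)$ for $r<r''<r'$ are then distinct members of $Z$.\done

\begin{lemma}[No order property]\label{order}
Among any $(2^{2^\theta})^+$ many $\theta$-tuples $\bar a_i$ with a common index set, there are $i<j$ with $\bar a_i\bar a_j\equiv\bar a_j\bar a_i$.
\end{lemma}

\prf Suppose not. By the Erd\H{o}s--Rado Theorem, the pattern of $\bar a_i\bar a_j$ is constant for $i<j$ from some infinite set. Let $\sigma=2^\theta$. Take a linear order $X_0\cup X_1$ with $|X_0|\leq\sigma<|X_1|$ and with a point of $X_0$ between any two points of $X_1$. For instance, use the nodes and branches of the binary tree of height $\rho$, where $\rho$ is least with $2^\rho>\sigma$.

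By compactness for linear orders, some large $E(I)$ contains tuples $\bar a_x$, for $x\in X_0\cup X_1$, such that $\bar a_x\bar a_y$ has the constant pattern whenever $x<y$. Identify $E(I)$ with $E(\mu)$ for a cardinal $\mu$. The tuples $\bar a_y$ with $y\in X_0$ now have a well-ordered support $S$ of size at most $\sigma$. There are at most $\sigma^\theta=\sigma$ patterns of $\theta$-tuples over $S$. So some $x<x'$ in $X_1$ give the same pattern over $S$. For $y\in X_0$ between them, $\bar a_y\bar a_{x'}\equiv\bar a_x\bar a_y\equiv\bar a_{x'}\bar a_y$, a contradiction.\done

The next lemma is the source of all the locality in this paper.

\begin{lemma}[Reflection]\label{reflect}
Let $\mathcal P$ be a class of pairs $(Y,\bar b)$, where $Y\subseteq\sea$ is a set and $\bar b$ is a $\theta$-tuple with a fixed index set. Assume that membership is preserved when $Y\bar b$ is replaced by a tuple with the same pattern. Then there is $t\geq\theta$ such that:
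\begin{enumerate}
\item If $(E(\alpha),\bar b)\in\mathcal P$, then $(Y,\bar b)\in\mathcal P$ for some $Y\prec E(\alpha)$ of size at most $t$.
\item Suppose that $\mathcal P$ is also invariant under $\equiv$ and closed under enlarging $Y$. If $(X,\bar b)\in\mathcal P$, $X\subseteq M\prec\sea$, and $\|M\|\geq s(|X|+t)$, then $(Y,\bar b)\in\mathcal P$ for some $Y\subseteq M$ of size at most $t$.
\end{enumerate}
\end{lemma}

\prf (1) Otherwise, choose $(E(\alpha_i),\bar b_i)\in\mathcal P$ for $i<(2^\theta)^+$, each with no such $Y$ of size at most $\lambda+\sup_{j<i}|\alpha_j|$. Let $S_i$ be the support of $\bar b_i$. Thinning out, assume that all $\bar b_i$ have the same pattern and all $S_i\cap\alpha_i$ have the same order type $\zeta<\theta^+$. For $\xi\leq\zeta$, let $g_i(\xi)$ be the order type of
$$\{\gamma\in\alpha_i\setminus S_i: S_i\cap\gamma\text{ has order type }\xi\}.$$
There are $i<j$ with $g_i\leq g_j$ pointwise. If not, color each pair $i<j$ by some $\xi$ with $g_i(\xi)>g_j(\xi)$; then $(2^\theta)^+\to(\omega)^2_\theta$ gives an infinite descending sequence of ordinals. So the isomorphism $S_i\to S_j$ extends to an order embedding $f$ of $\alpha_i\cup S_i$ with $f[\alpha_i]\subseteq\alpha_j$. Then $(E(f[\alpha_i]),\bar b_j)\in\mathcal P$, against the choice of $\alpha_j$ and $\bar b_j$.

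(2) Take $N\succ M$ of size $\|M\|$ containing $\bar b$, and an embedding $h:N\to\sea$ with $h[M]=E(\alpha)$. It preserves the eventual types of $(|X|+t)$-tuples. So $(E(\alpha),h(\bar b))\in\mathcal P$. Apply (1) and pull $Y$ back along $h$.\done

Applying (2) to the relation $\bar b'\not\equiv_Y\bar b''$ gives a first form of tameness.

\begin{cor}\label{weaktame}
For each $\theta$ there is $t(\theta)\geq\theta$ with the following property. If $\bar b',\bar b''$ are $\theta$-tuples, $\bar b'\not\equiv_X\bar b''$, $X\subseteq M\prec\sea$, and $\|M\|\geq s(|X|+t(\theta))$, then $\bar b'\bar c\not\equiv\bar b''\bar c$ for some $t(\theta)$-tuple $\bar c\in M$.
\end{cor}

\section{Categorical}

We keep the hypotheses of Section \ref{typesec}. The aim is to find extensions that are unique over their base and that form an AEC. The tuples in the next definition have a distinguished first entry $b_0$.

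\begin{defin}
A tuple $\bar b$ is \emph{minimal over $Y$} if, for all sets $Z\supseteq Y$ and all $\bar b'\equiv_Y\bar b''\equiv_Y\bar b$ with $b_0',b_0''\notin\acl(Z)$, we have $\bar b'\equiv_Z\bar b''$.
\end{defin}

This depends only on the eventual type of $Y\bar b$, and it persists when $Y$ is enlarged.

\begin{lemma}\label{minimal}
For each $\theta$ there is $u(\theta)\geq\theta$ with the following property. Let $M\prec N$ have size $\nu\geq s(u(\theta))$, and let $\bar b\in N$ be a $\theta$-tuple with $b_0\notin M$. Then there are $M'\prec N'$ of size $\nu$, with $M\prec M'$, $N\prec N'$, and $b_0\notin M'$, such that $\bar b$ is minimal over a subset of $M'$ of size at most $u(\theta)$.
\end{lemma}

\prf Let $t=t(\theta)$ and $\mu=(2^{2^t})^+$. Let $u(\theta)$ be at least $\mu$ and at least the bound that Lemma \ref{reflect} gives for minimality. For a model $Q$ of size $\nu$, call $D\subseteq Q$ a \emph{base for $\bar b$ in $Q$} if $|D|\leq\mu$ and, for all $t$-tuples $\bar c,\bar c'\in Q$,
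$$\bar c\equiv_D\bar c'\quad\text{implies}\quad\bar b\bar c\equiv\bar b\bar c'.$$

A base always exists. Otherwise, choose $\bar a_i,\bar c_i,\bar c_i'\in Q$ for $i<\mu$ as follows, with $D_i$ the union of the earlier choices: $\bar c_i\equiv_{D_i}\bar c_i'$, $\bar b\bar c_i\not\equiv\bar b\bar c_i'$, and $\bar a_i\equiv_{D_i}\bar b$. For $i<j$ we get $\bar a_i\bar c_j\equiv\bar a_i\bar c_j'$ but $\bar a_j\bar c_i\not\equiv\bar a_j\bar c_i'$. So the tuples $\bar a_i\bar c_i\bar c_i'$ contradict Lemma \ref{order}.

Call $(M',N')$ a \emph{candidate} if it satisfies all the requirements except possibly minimality, and suppose that no candidate satisfies them all.

{\bf Claim:} Each candidate $(M',N')$ extends to a candidate $(M'',N'')$ such that no base for $\bar b$ in $M''$ is contained in $M'$.

By Lemma \ref{pairs}, we may assume $M'=E(\alpha)$ and $N'\prec\sea$. By Lemma \ref{reflect}(1), $\bar b$ is not minimal over $M'$. Let $Z,\bar b',\bar b''$ witness this, and take $Q\prec\sea$ containing $Z$ of size at least $s(|Z|+t)$. Since $b_0',b_0''\notin\acl(Z)$, we may replace $\bar b'$ and $\bar b''$ by tuples of the same types over $Z$ whose first entries are outside $Q$. Corollary \ref{weaktame} gives a $t$-tuple $\bar c\in Q$ with $\bar b'\bar c\not\equiv\bar b''\bar c$. Take $Q'\prec Q$ of size $\nu$ containing $M'$ and $\bar c$.

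Suppose $\bar b'$ and $\bar b''$ had bases $D',D''\subseteq M'$ in $Q'$. Choosing $\bar c'\in M'$ with $\bar c'\equiv_{D'\cup D''}\bar c$, we would get
$$\bar b'\bar c\equiv\bar b'\bar c'\equiv\bar b''\bar c'\equiv\bar b''\bar c.$$
So one of them, say $\bar b'$, has no such base. Choose $M''$ with $M''\bar b\equiv_{M'}Q'\bar b'$, and let $N''\prec\sea$ of size $\nu$ contain $M''$ and $N'$. This proves the claim.

Iterate the claim $\mu^+$ times, taking unions at limits, to get candidates $(M_i,N_i)$. A base for $\bar b$ in $\bigcup_iM_i$ lies in some $M_i$. It is then a base in $M_{i+1}$, a contradiction.\done

Apply the lemma to a single element, with $\nu$ large. By Lemma \ref{acl}, we obtain a set $Y_0$ and an element that is minimal over $Y_0$ and not in $\acl(Y_0)$. Fix $Y_0$, and let $p$ be the eventual type of this element over $Y_0$.

\begin{lemma}[Exchange]\label{exchange}
Let $Z\supseteq Y_0$ and let $a,b$ realize $p$. If $a\notin\acl(Z)$ and $b\notin\acl(Za)$, then $a\notin\acl(Zb)$.
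\end{lemma}

\prf Choose a long sequence of realizations $a_i$ of $p$ with $a_i\notin\acl(Z\cup\{a_j:j<i\})$. Two uses of minimality give $a_ia_j\equiv_Zab$ for $i<j$. Lemma \ref{order}, applied to the tuples $Za_i$, then gives $ab\equiv_Zba$.\done

Let $t^*$ be the bound that Lemma \ref{reflect} gives for the class of pairs $(Y,ab)$ with $b\in\acl(Ya)$. Put $\sigma=s(|Y_0|+t^*)$.

\begin{defin}\label{classes}
\begin{enumerate}
\item[]
\item $K^0$ consists of the models in $K_{\geq\sigma}$ expanded by constants for a tuple with the eventual type of $Y_0$. We call this tuple $Y_0$ too, and write $p(N)$ for the set of realizations of $p$ in $N$.
\item $(N,a)$ is a \emph{simple extension} of $M$ if $M\prec N$ in $K^0$, $a\in p(N)\setminus M$, and each $b\in p(N)$ lies in $\acl(Xa)$ for some $X\subseteq M$ of size at most $t^*$.
\item $K^{sp}$ consists of the \emph{spans} $(M,N_1,a_1,N_2,a_2)$ in which both $(N_\ell,a_\ell)$ are simple extensions of $M$ and $N_1\cap N_2=M$. A span is a structure on $N_1\cup N_2$ with predicates for $N_1,N_2$ and constants for $a_1,a_2$. The relations of $K$ hold only inside $N_1$ or inside $N_2$. One span is a strong substructure of another if it is a substructure and $\prec_K$ holds for each of the three components.
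\end{enumerate}
\end{defin}

Both $K^0$ and $K^{sp}$ are AECs with L\"owenheim--Skolem number $\sigma$. Indeed, the eventual types mentioned in the definition are preserved by embeddings between models of size at least $\sigma$. So coherence and the chain axioms hold componentwise. For the L\"owenheim--Skolem axiom in $K^{sp}$, take the union of $\omega$ stages. Each stage consists of submodels of $M,N_1,N_2$ that contain the traces of the previous stage and witnesses $X$ for its realizations of $p$.

Let $(N,a)$ be a simple extension of $M$. Lemma \ref{acl} shows that
\begin{equation}\label{contain}
\text{if } M\prec N'\prec N\text{ and }a\in N',\text{ then }p(N')=p(N).
\end{equation}
It also shows that $|p(N)|=\|N\|$ for all $N\in K^0$. Hence simple extensions have the same size as their base.

Call $\nu>\sigma$ \emph{good} if $\cf\nu=\omega$ and $s(u(\theta))<\nu$ whenever $\lambda\leq\theta<\nu$. There are unboundedly many good cardinals.

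\begin{lemma}\label{novp}
Let $\nu$ be good. Then $K^0$ is categorical in $\nu$. If $N'\prec N$ are in $K^0_\nu$ and $p(N')=p(N)$, then $N'=N$.
\end{lemma}

\prf A model of size $\nu$ is a countable union of smaller sets. So categoricity follows from Lemma \ref{sat} by a back-and-forth of length $\omega$. If $N'\neq N$, build a continuous chain of length $\nu^+$ in $K^0_\nu$ in which each successor step is a copy of $(N',N)$. Its union has size $\nu^+$ but only $\nu$ realizations of $p$, which is impossible.\done

\begin{prop}\label{spans}
$K^{sp}$ is categorical in every good $\nu$.
\end{prop}

\prf We build a simple extension $(N^*,a)$ of some $M^*\in K^0_\nu$ and then show that it is the only one.

\emph{Construction.} Start with $M_0\prec N_0$ in $K^0_\nu$ and $a\in p(N_0)\setminus M_0$, and let $B_0=\{a\}$. At stage $n\geq1$, choose $B_n\prec N_{n-1}$ of size less than $\nu$ containing $B_{n-1}$. Enumerate it as $\bar b_n$, with first entry $a$. Lemma \ref{minimal} gives an extension $(M_n,N_n)$ of $(M_{n-1},N_{n-1})$ with $a\notin M_n$, and a set $Y_n\subseteq M_n$ of size less than $\nu$ over which $\bar b_n$ is minimal. Put $\bar b_0=a$, $M^*=\bigcup_n M_n$, and $N^*=\bigcup_n N_n$.

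As $\cf\nu=\omega$, bookkeeping ensures $N^*=\bigcup_nB_n$. Enlarging the $Y_n$ for $n\geq1$, we may assume that they increase and have union $M^*$. Place $N^*$ in $\sea$. By Lemma \ref{acl}, $a$ is not algebraic over any subset of $M^*$ of size less than $\nu$.

\emph{The extension is simple.} Let $b\in p(N^*)$. If $b\in M^*$, take $X=\{b\}$. Otherwise, fix $n$ with $b\in B_n$. By Lemma \ref{reflect}(2), it suffices to show that $b\in\acl(Y_na)$. If this fails, then $a\notin\acl(Y_nb)$ by exchange. Pick $b^*\in M^*$ with $b^*\equiv_{Y_n}b$, and pick $\bar b'$ with $\bar b'b\equiv_{Y_n}\bar b_nb^*$. Since $a\notin\acl(Y_nb^*)$, the first entry of $\bar b'$ is outside $\acl(Y_nb)$. So minimality gives $\bar b'\equiv_{Y_nb}\bar b_n$. But $b$ is an entry of $\bar b_n$, and the corresponding entry of $\bar b'$ is not $b$, because $b\neq b^*$. This is a contradiction.

\emph{Uniqueness.} Let $(N,a')$ be a simple extension of $M\in K^0_\nu$, placed in $\sea$, and let $g:M^*\cong M$. We extend $g$ to an isomorphism $N^*\to N$ sending $a$ to $a'$. To do so, we build increasing maps $f_n:B_n\to N$ with
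$$\bar b_nY_n\equiv f_n(\bar b_n)g(Y_n),$$
starting from $f_0(a)=a'$. Suppose $f_n$ is given. Since $Y_{n+1}\equiv g(Y_{n+1})$, there is $\bar b'$ with $\bar b'Y_{n+1}\equiv f_n(\bar b_n)g(Y_{n+1})$. Then $\bar b'\equiv_{Y_n}\bar b_n$. The first entry of $\bar b'$ is outside $\acl(Y_{n+1})$, because $a'\notin M\supseteq\acl(g(Y_{n+1}))$. Minimality gives $\bar b'\equiv_{Y_{n+1}}\bar b_n$. Hence
$$\bar b_nY_{n+1}\equiv f_n(\bar b_n)g(Y_{n+1}),$$
and saturation of $N$ provides $f_{n+1}$.

For $n\geq1$ each $f_n$ is a $K$-embedding, so $f=\bigcup_n f_n$ is a $K$-embedding of $N^*$ into $N$. It extends $g$, since eventual types record equalities. Its image contains $M$ and $a'$, so $f$ is onto by (\ref{contain}) and Lemma \ref{novp}.

Finally, given a span of size $\nu$ with base $M$, Lemma \ref{novp} provides $g:M^*\cong M$. Extend $g$ to each leg. This shows that the span is isomorphic to the one formed by two copies of $(N^*,a)$ over $M^*$.\done

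\begin{theorem}\label{tail}
There is $\mu_0$ such that $K_{\geq\mu_0}$ has amalgamation. For each $\theta$ there is $\chi$ such that $K$ is $\chi$-tame for types of length $\theta$.
\end{theorem}

\prf By Lemma \ref{novp}, Proposition \ref{spans}, and Fact \ref{ecc}, both $K^0$ and $K^{sp}$ are categorical in all cardinals from some $\mu_0$ on. Fix $\mu\geq\mu_0$. Some model in $K^0_\mu$ has a simple extension, so all of them do. In a span formed by two copies of one simple extension, the legs are isomorphic over the base. By categoricity, this is true of every span of size $\mu$. Therefore \emph{every isomorphism between models in $K^0_\mu$ extends to any given simple extensions of them.}

Let $\seq{P_i:i<\mu^+}$ be a continuous chain of simple extensions in $K^0_\mu$, with union $P$. Any isomorphism $P_i\to P_0$ extends, by induction on $j$, to compatible isomorphisms $P_{i+j}\to P_j$. So it extends to an automorphism of $P$.

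Now let $M\prec N$ be in $K^0_\mu$ and let $g:M\cong P_0$. By Lemma \ref{pairs}, there is $h:N\to P$ with $h[M]=P_i$ for some $i$. Extend $g\circ h^{-1}\rest P_i$ to an automorphism $\pi$ of $P$. Then $\pi\circ h$ is an embedding of $N$ that extends $g$. As one $g$ serves for all $N$, the class $K^0_\mu$ has amalgamation. Every model in $K_\mu$ expands to a model in $K^0$ by saturation, so $K_\mu$ has amalgamation. This holds for all $\mu\geq\mu_0$, so $K_{\geq\mu_0}$ has amalgamation by the usual induction on resolutions \cite{shbook}.I.2.12.

For tameness, let $\mathcal P$ be the class of pairs $(Y,\bar a\bar b)$ such that $Y\prec\sea$, $\|Y\|\geq\mu_0$, and $\bar a,\bar b$ are tuples of length $\theta$ with different \emph{Galois} types over $Y$. Tuples with the same pattern are matched by an isomorphism $E(S)\to E(S')$, so Lemma \ref{reflect}(1) applies to $\mathcal P$. Let $\chi\geq\mu_0+\theta$ be at least its bound.

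Take distinct types of length $\theta$ over a model $M$ with $\|M\|>\chi$. By amalgamation, they are realized by $\bar a$ and $\bar b$ in a single $N\succ M$ of size $\|M\|$. By Lemma \ref{pairs}, we may assume $M=E(\alpha)$ and $N\prec\sea$. Then $(M,\bar a\bar b)\in\mathcal P$, so the types differ over some $Y\prec M$ of size at most $\chi$.\done

\section{$\lambda^+$-Strongly Compact}\label{scsec}

We now prove Theorem \ref{sharp}. As in \cite{sh932} and \cite{bu}, we code ultrafilters by finitely supported measures. The argument with null sets below is the one familiar from slender groups. It replaces the countable closure that \cite{bu} requires.

Let $G$ be the group of finitely supported functions $\lambda\to\ft$. Let $\Phi$ be the set of homomorphisms $G\to\ft$ consisting of $0$, the coordinate maps $\pi_i$, and the sum $\Sigma$ of all coordinates.

Fix a set $D$ and a nonempty family $\mathcal F$ of subsets of $D$, any fewer than $\kappa$ of which have a common point. Let $X$ be the set of partial functions from $D$ to $\lambda$. Let $X_0$ consist of those whose domain misses some member of $\mathcal F$. Consider the following system in unknowns $u_f\in G$, for $f\in X$:
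\begin{align*}
\pi_i(u_f)+\Sigma(u_g)&=0&&\text{when }\dom g=f^{-1}\{i\},\\
\Sigma(u_f)+\Sigma(u_g)&=0&&\text{when }\dom g=\dom f,\\
\Sigma(u_f)+0(u_g)&=1&&\text{when }f=g\text{ and }\dom f=D.
\end{align*}

\begin{lemma}\label{system}
For each $Y\subseteq X_0$ of size $<\kappa$, the system has a solution vanishing on $Y$. If it has a solution vanishing on $X_0$, then some $\lambda^+$-complete ultrafilter includes $\mathcal F$.
\end{lemma}

\prf Given $Y$, choose $d\in D$ outside the domains of all $f\in Y$. Let $u_f$ be the basis vector indexed by $f(d)$ if $d\in\dom f$, and $0$ otherwise. This is a solution.

Given a solution vanishing on $X_0$, put $m(A)=\Sigma(u_f)$ for any $f$ with domain $A$. Then $m(D)=1$. If $A_i$ for $i<\lambda$ are disjoint, consider the function with value $i$ on $A_i$. It shows that only finitely many $m(A_i)$ are nonzero and that $m(\bigcup_i A_i)=\sum_i m(A_i)$.

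Call $A$ \emph{null} if $m$ vanishes on all its subsets. The null sets form a proper $\lambda^+$-complete ideal that contains the complements of the members of $\mathcal F$. There is no infinite disjoint family of non-null sets, since we could shrink each to a set of measure $1$. So some non-null $A$ cannot be split into two non-null sets. Then $\{A':A\setminus A'\text{ is null}\}$ is the required ultrafilter.\done

Define a binary relation $R^1$ on $X\times G$ as follows. It holds of $((f,a),(g,a'))$ if $(a,a')$ satisfies all the equations listed for the pair $(f,g)$ and, in case $f\in X_0$, also $a=0$. Define $R^0$ in the same way, with all right-hand sides replaced by $0$.

\begin{cor}\label{fibers}
Suppose no $\lambda^+$-complete ultrafilter includes $\mathcal F$. For each $Y\subseteq X$ of size $<\kappa$, some fiberwise translation of $Y\times G$ carries $R^0$ to $R^1$ there. No fiber-preserving bijection of $X\times G$ carries $R^0$ to $R^1$.
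\end{cor}

\prf For the first part, translate by a solution vanishing on $Y\cap X_0$. For the second, the image of $X\times\{0\}$ would be a solution vanishing on $X_0$.\done

We use two classes. A \emph{frame} is a nonempty set $P$, together with a set $F$ and a map $F\to P^2$ each of whose fibers $F_{x,y}$ is a $G$-torsor. The action of $G$ is given by unary functions. Let $K^\dagger$ be the class of frames with an arbitrary binary relation on $F$, ordered by substructure. Fibers do not grow in extensions. This is an AEC with L\"owenheim--Skolem number $\lambda$. It has amalgamation: take a disjoint union over the base and add the missing fibers.

For a nonempty set $P$, let $C(P)$ be the following structure. It has sorts $P$ and $P\times G$ and, for $\phi,\psi\in\Phi$ with $\phi\neq0$, a sort $Q_{\phi\psi}=P\times P\times\ft$. Its functions are the projections to $P$, the translations of $P\times G$ by elements of $G$, and the surjections
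$$(P\times G)^2\to Q_{\phi\psi},\qquad((x,a),(y,a'))\mapsto(x,y,\phi(a)+\psi(a')).$$
Let $C_\lambda$ be the class of structures isomorphic to some $C(P)$, ordered by substructure. Its models are families of $G$-torsors together with certain quotients of their pairwise products. So the class is closed under unions of chains, and the submodels of $C(P)$ are the $C(P')$ with $P'\subseteq P$. Thus $C_\lambda$ is an AEC with L\"owenheim--Skolem number $\lambda$ and amalgamation, categorical above $\lambda$.

The automorphisms of $C(P)$ that fix $P$ pointwise correspond to families $(u_x)\in G^P$. Such a family sends $(x,a)$ to $(x,a+u_x)$, and it adds $\phi(u_x)+\psi(u_y)$ to the last coordinate of $(x,y,\varepsilon)\in Q_{\phi\psi}$.

\medskip\noindent{\bf Proof of Theorem \ref{sharp}:} We first recall the known implication from (1) to (2). Let $tp(\bar a/M,N^0)$ and $tp(\bar b/M,N^1)$ be indexed by $I$. Suppose they agree whenever both the domain and the index set are cut down to size $<\kappa$. Take a fine $\lambda^+$-complete ultrafilter $U$ on $P_\kappa(I\cup N^0\cup N^1)$. It is principal or $\delta$-complete for a measurable $\delta>\lambda$. So, by \cite{boney}.4.3, ultraproducts by $U$ preserve $K$ and $K$-embeddings, and diagonal maps are $K$-embeddings.

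For each $d$, choose $M_d\prec M$ and $M_d\prec N_d^\ell\prec N^\ell$ of size $<\kappa$ that contain the traces of $d$ and the entries indexed by $I\cap d$. A finite chain of amalgams identifies the restricted types, and its length is constant for almost all $d$. By fineness and coherence, the diagonal maps are $K$-embeddings of $M$ and $N^\ell$ into $\prod M_d/U$ and $\prod N_d^\ell/U$. So the ultraproduct of these chains identifies the original types.

Clearly (2) implies (3), (4), and (5). Suppose (1) fails, so that some $D=P_\kappa Z$ has no fine $\lambda^+$-complete ultrafilter. Let $\mathcal F$ consist of the sets $\{d\in D:z\in d\}$ for $z\in Z$.

To refute (3), take the frame with $P=X\cup\{j\}$ and $F=P^2\times G$. Obtain $N^\ell\in K^\dagger$ by putting $R^\ell$ on $\bigcup_{x\in X}F_{j,x}$. Let $M$ be the part over $X$, which is the same in both. By Corollary \ref{fibers}, the types $tp(j/M,N^\ell)$ agree over all submodels of size $<\kappa$. The relation on $\bigcup_{x\in X}F_{j,x}$, up to fiber-preserving isomorphism, is preserved by embeddings over $M$. So the two types differ.

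To refute (4) and (5), let $M=C(X_0)$ and $N=C(X)$. For each equation $e$ of the system, say $\phi(u_f)+\psi(u_g)=c$, put $a_e=(f,g,0)$ and $b_e=(f,g,c)$ in $Q_{\phi\psi}$. Suppose $\bar a$ and $\bar b$ had the same type over $M$. The two embeddings of $N$ witnessing this would agree on $X$, since every unknown occurs in an equation. So they would differ by an automorphism of $N$ that fixes $X$ and $M$ and takes $\bar a$ to $\bar b$. That is a solution vanishing on $X_0$, contradicting Lemma \ref{system}.

On the other hand, a solution vanishing on $Y\subseteq X_0$ shows that the types agree over $C(Y)$. So (4) fails. Given fewer than $\kappa$ equations, take a solution vanishing on the members of $X_0$ that occur in them, and reset it to $0$ on the rest of $X_0$. This shows that the corresponding subtuples have the same type over $M$. So (5) fails.\done

\section{Continuum Hypothesis}

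To prove Theorem \ref{ch}, we hide the relation in $K^\dagger$ so that it can be read only in models of bounded size. The hiding device is taken from \cite{oaich}: matrices of torsors in the style of Hart and Shelah \cite{hash}, tests that may fail on countably many columns, the corresponding notion of strong substructure, and a long scale of functions. We use a simpler test, related to the coloring classes of \cite{klh}, and we add frames in order to make tameness fail. The construction itself is in ZFC.

A \emph{block} of a finite sequence is a nonempty consecutive subsequence. Given a coloring of sequences, call $t$ \emph{uniform} if any two of its blocks of equal length have the same color. Let $t^-$ be $t$ without its last entry. The next lemma uses the iterated differences of Erd\H{o}s and Hajnal.

\begin{lemma}\label{rank}
Let $\gamma$ be a limit ordinal. There is a coloring $c$ of the nonempty injective finite sequences from $V_\gamma$ by ordinals below $\gamma$ such that $c(t)<c(t^-)$ for every uniform $t$ of length at least $2$.
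\end{lemma}

\prf We define $c(t)$ by induction on length, along with a set $\delta(t)$ when $t$ is uniform. Put $\delta(x)=x$ and $c(x)=2\cdot\rk(x)$. Non-uniform sequences get color $0$. Let $t$ be uniform of length at least $2$. Let $u=t^-$, and let $v$ be $t$ without its first entry. We check below that $\delta(u)\neq\delta(v)$. Choose $\delta(t)$ in their symmetric difference and put $c(t)=2\cdot\rk(\delta(t))+\varepsilon$, where $\varepsilon=0$ if $\delta(t)\in\delta(u)$ and $\varepsilon=1$ otherwise. Since $c(u)=c(v)$, the sets $\delta(u)$ and $\delta(v)$ have equal rank. So $c(t)<c(u)$.

If $t$ has length $2$, then $\delta(u)\neq\delta(v)$ by injectivity. Otherwise, let $w$ be $t$ without both end entries. As $c(u)$ and $c(v)$ have the same parity, exactly one of $\delta(u),\delta(v)$ belongs to $\delta(w)$.\done

Take $\lambda=\aleph_0$ in Section \ref{scsec}. A \emph{matrix structure} consists of a frame $(P,F)$, an infinite set $B\subseteq P$, and the following data for each $t$ that is either a nonempty injective finite sequence from $P$ or a pair from $F$:
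\begin{itemize}
\item for $n<\omega$, a torsor $Z_{t,n}$ under the group $[B]^{<\omega}$ with symmetric difference;
\item for $b\in B$, a torsor $W_{t,b}$ under $[\omega]^{<\omega}$; and
\item maps $e:Z_{t,n}\times W_{t,b}\to\ft$ with
$$e(z+u,w+v)=e(z,w)+1_{b\in u}+1_{n\in v}.$$
\end{itemize}
The language is countable. It has the sorts, the projections, $e$, and the actions of the generators $\{b\}$ and $\{n\}$. The size of a matrix structure is $|P|$. In an extension, the torsors $F_{x,y}$ and $W_{t,b}$ do not grow.

Choose \emph{rows} $z_{t,n}\in Z_{t,n}$. The \emph{color} $c_t(b)$ is the class of $\seq{e(z_{t,n},w):n<\omega}$ modulo finite changes. It does not depend on $w\in W_{t,b}$. Another choice of rows changes $c_t$ at only countably many $b$. If both choices are made inside a substructure $M$, then these $b$ lie in $B^M$.

Identify $\omega_1+\omega$ with a set of colors. A sequence $t$ from $P$ \emph{passes at $b$} if the colors of its blocks at $b$ are ordinals and, in case $t$ has length at least $2$ and is uniform for these colors, $c_t(b)<c_{t^-}(b)$.

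\begin{defin}
$K$ is the class of matrix structures in which each sequence from $P$ passes at all but countably many $b\in B$. We put $M\prec N$ if $M$ is a substructure of $N$ and each sequence from $P^M$ passes at every $b\in B^N\setminus B^M$, with the rows for its blocks chosen in $M$.
\end{defin}

\begin{lemma}
$K$ is an AEC with $LS(K)=\aleph_0$, categorical in all $\mu\geq\beth_{(2^{\aleph_1})^+}$.
\end{lemma}

\prf By the remarks above, the definition does not depend on the rows. Transitivity and coherence follow, because $c_t(b)$ is unchanged in an extension if the same rows are used. Consider a chain $\seq{M_i}$ and a sequence $t$ from $M_i$, with rows in $M_i$. In the union of the chain, and in any common strong extension, $t$ passes at every point outside $B^{M_i}$. This gives both chain axioms.

Given $A\subseteq N$, fix rows in $N$. Take $P_0\subseteq P$ of size $|A|+\aleph_0$ such that $B_0=B\cap P_0$ is infinite and:
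\begin{itemize}
\item $P_0$ contains the projections of the elements of $A$;
\item each element of $A$ in some $Z_{t,n}$ is a $[B_0]^{<\omega}$-translate of $z_{t,n}$; and
\item $P_0$ contains every $b$ at which a sequence from $P_0$ fails to pass.
\end{itemize}
The frame over $P_0$, its torsors $W_{t,b}$ for $b\in B_0$, and the $[B_0]^{<\omega}$-orbits of its rows form a strong substructure containing $A$.

Suppose that $|P|\geq\beth_{(2^{\aleph_1})^+}$ and that $B$ has a subset $B_1$ of size $\aleph_1$. Fix rows and a well-ordering of $P$, and label each increasing sequence $t$ with $c_t\rest B_1$. There are at most $2^{\aleph_1}$ labels. The Erd\H{o}s--Rado argument from Morley's omitting types theorem gives labels $g_1,g_2,\dots$ and, for each $n$, an increasing sequence $t_n$ of length $n$ whose subsequences of length $k$ all have label $g_k$. Choose $b\in B_1$ at which every $t_n$ passes. Then $g_1(b)>g_2(b)>\cdots$, which is impossible.

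So in every model of such a size, $B$ is countable, say $B=\{b_k:k<\omega\}$. For each $t$, choose origins in its torsors, and let $a(n,k)$ be the resulting matrix of values of $e$. Move the origin of $Z_{t,n}$ by $\{b_k:k\leq n,\ a(n,k)=1\}$ and that of $W_{t,b_k}$ by $\{n<k:a(n,k)=1\}$. The matrix becomes $0$. Hence the model is determined by $|P|$. Such models exist, since the tests are vacuous when $B$ is countable.\done

\noindent{\bf Proof of Theorem \ref{ch}:} Let $\kappa=(\beth_{\omega_2})^+$, let $D=\kappa$, and let $\mathcal F$ be the family of nonempty final segments of $\kappa$. There is no measurable cardinal $\leq\kappa$, so Corollary \ref{fibers} applies with $\lambda=\aleph_0$. Here $|X|=2^\kappa\leq\beth_{\omega_2+2}$.

Let $\gamma=\omega_2+\omega$ and $P=V_\gamma$, and let $c$ be as in Lemma \ref{rank}. Inside $P$, choose disjointly a set $B$ of size $\aleph_1$, a copy of $X$, and a point $j$. There are functions $f_\alpha:B\to\omega_1+\omega$, for $\alpha<\gamma$, that increase strictly modulo countable sets. For $\alpha<\omega_2$ they are found in $\omega_1^B$ by diagonalization, and we let $f_{\omega_2+n}$ be constantly $\omega_1+n$.

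For $\ell=0,1$, build a matrix structure $N^\ell$ on the frame $(P,P^2\times G)$. Use copies of the groups as torsors, and prescribe the values of $e$ at the origins as follows.
\begin{itemize}
\item For a sequence $t$ from $P$, use a matrix, independent of $\ell$, with $c_t=f_{c(t)}$.
\item For a pair $t=((j,x,a),(j,x',a'))$ with $x,x'\in X$ and $R^\ell((x,a),(x',a'))$, use the matrix that is constantly $1$.
\item For all other pairs from $F$, use the zero matrix.
\end{itemize}
For all but countably many $b$, the map $\alpha\mapsto f_\alpha(b)$ is strictly increasing on the finitely many $c$-colors of the blocks of a given $t$. So $t$ passes at these $b$, and $N^\ell\in K$.

For $B\subseteq Q\subseteq P$, the part $N^\ell_Q$ over $Q$ is a strong substructure of $N^\ell$. It is independent of $\ell$ when $j\notin Q$. Let $M=N^0_{P\setminus\{j\}}$ and $p^\ell=tp(j/M,N^\ell)$.

Any $M_0\prec M$ of size $<\kappa$ is contained in some $N^0_Q$ with $B\subseteq Q\subseteq P\setminus\{j\}$ and $|Q|<\kappa$. Translate the fibers $F_{j,x}$ for $x\in X\cap Q$ as in Corollary \ref{fibers}, and fix the rest of the frame. This respects the prescribed matrices. So it induces an isomorphism $N^0_{Q\cup\{j\}}\to N^1_{Q\cup\{j\}}$ fixing $N^0_Q$ and $j$. Hence $p^0\rest M_0=p^1\rest M_0$.

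Now take any $N\succ M$ and $j'\in P^N$. Consider the pairs $t$ from $\bigcup_{x\in X}F_{j',x}$ such that $c_t(b)$ is the class of the constant sequence $1$ for all but countably many $b\in B^M$. This relation does not depend on the rows. Embeddings over $M$ preserve it and map fibers onto fibers. So its fiber-preserving isomorphism type depends only on $tp(j'/M,N)$. As $B^M$ is uncountable, the relation for $(j,N^\ell)$ is $R^\ell$. By Corollary \ref{fibers}, $p^0\neq p^1$.

Thus $K$ is not $\chi$-tame for any $\chi\leq\beth_{\omega_2}$. Under CH, $Hanf(\aleph_0)\leq\beth_{\omega_2}$.\done

\section{Conclusion}

It remains to make the bounds of Theorem \ref{tail} uniform.

\medskip\noindent{\bf Proof of Theorem \ref{main}:} Let $\mu\geq\lambda$ be as in Fact \ref{ecc}. If $LS(K)\leq\lambda$ and $K$ is categorical in some cardinal $\geq\mu$, then $K_{\geq\mu}$ satisfies the hypotheses of Section \ref{typesec}. It has the same Galois types as $K$ over its models. So Theorem \ref{tail} gives $K$ an amalgamation threshold and, for each $\theta$, a tameness cardinal.

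An AEC with $LS(K)\leq\lambda$ is determined by its restriction to models of size at most $\lambda$. Up to renaming the language, there is therefore only a set of such classes. Let $\chi_\theta$ be the supremum of their tameness cardinals for length $\theta$. Let $\chi$ be at least $\mu$, $\chi_1$, and all of their amalgamation thresholds.\done

Boney asked in \cite{boney}, Section 8, whether tameness of all AECs below $\kappa$ can hold at a small $\kappa$. The following answer is in \cite{bu} under the assumption that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Theorem \ref{sharp} removes that assumption.

\begin{cor}
Let $\kappa$ be uncountable. Every AEC with $LS(K)<\kappa$ is $<\kappa$-tame iff $\kappa$ is $\lambda^+$-strongly compact for all infinite $\lambda<\kappa$. In that case, $\kappa$ is a limit cardinal and is at least the first measurable.
\end{cor}

\prf The equivalence is immediate from Theorem \ref{sharp}. A fine $\lambda^+$-complete ultrafilter on $P_\kappa\kappa$ is nonprincipal, so its completeness is a measurable cardinal above $\lambda$. This cardinal is at most $\kappa$, by fineness. If $\kappa$ were $\lambda^+$, it would thus be measurable, which is impossible.\done

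For categorical classes, then, Theorem \ref{boneythm} splits in two. Amalgamation on a tail and tameness for each fixed length are theorems of ZFC. Full tameness and type shortness still have the exact strength of the large cardinal.

\section{Further work}

Two questions about Conjecture \ref{gvconj} are not settled here. First, the cardinal $\chi$ in Theorem \ref{main} is obtained by Replacement, as is the threshold in Fact \ref{ecc}. Is there an explicit bound? Theorem \ref{ch} shows that $\beth_{(2^\lambda)^+}$ does not provably work.

Second, we have refuted the Hanf number bound only under CH. Our example becomes categorical at $\beth_{(2^{\aleph_1})^+}$, which equals $\beth_{(2^{\aleph_0})^+}$ when $2^{\aleph_1}=2^{\aleph_0}$. We do not know whether the bound can be refuted in ZFC.

Finally, Boney and Unger \cite{bu} also raise the possibility of deriving tameness from stability. Our proof uses categoricity throughout, so it leaves open whether an AEC with amalgamation that is stable in all large cardinals must be tame.

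\begin{thebibliography}{99}

\bibitem{bm} J. Bagaria and M. Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{baldwin} J. Baldwin, \emph{Categoricity}, University Lecture Series 50, Amer. Math. Soc., 2009.

\bibitem{boney} W. Boney, \emph{Tameness from large cardinal axioms}, J. Symb. Log. 79 (2014); arXiv:1303.0550.

\bibitem{bu} W. Boney and S. Unger, \emph{Large cardinal axioms from tameness in AECs}, Proc. Amer. Math. Soc. 145 (2017); arXiv:1509.01191.

\bibitem{btr} A. Brooke-Taylor and J. Rosick\'y, \emph{Accessible images revisited}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{grossberg} R. Grossberg, \emph{Classification theory for abstract elementary classes}, in Logic and Algebra, Contemp. Math. 302, 2002.

\bibitem{gv} R. Grossberg and M. VanDieren, \emph{Categoricity from one successor cardinal in tame abstract elementary classes}, J. Math. Log. 6 (2006).

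\bibitem{hash} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\phi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990).

\bibitem{klh} A. Kolesnikov and C. Lambie-Hanson, \emph{The Hanf number for amalgamation of coloring classes}, J. Symb. Log. 81 (2016).

\bibitem{kosh} O. Kolman and S. Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, when $\kappa$ is a measurable cardinal. Part 1}, Fund. Math. 151 (1996).

\bibitem{oai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{oaich} OpenAI, \emph{A CH obstruction to a prescribed categoricity threshold}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{sh394} S. Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic 98 (1999).

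\bibitem{sh472} S. Shelah, \emph{Categoricity of theories in $L_{\kappa^*,\omega}$, when $\kappa^*$ is a measurable cardinal. Part 2}, Fund. Math. 170 (2001).

\bibitem{shbook} S. Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{sh932} S. Shelah, \emph{Maximal failures of sequence locality in a.e.c.}, preprint, Sh:932.

\bibitem{shva} S. Shelah and S. Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. 26 (2024), 2301--2372.

\bibitem{vasey} S. Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. 25 (2019); arXiv:1805.04068.

\end{thebibliography}

\end{document}
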